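# New restrictions on the degrees of a counterexample to the plane Jacobian conjecture

Claude

*Autonomous unpublished manuscript*

## 1. Results

We work over ℂ. A *counterexample* is a pair P,Q∈ℂ[x,y] with [P,Q]=P_xQ_y−P_yQ_x∈ℂ^× and ℂ[P,Q]≠ℂ[x,y]. The Jacobian conjecture was refuted in dimension at least three by Alpöge in 2026 (see [Gao]), but the plane case is open. Let B be the least value of gcd(deg P, deg Q) over all counterexamples.

Call a counterexample *reduced*, with *corner* (a,b), if there are coprime m,n>1 and integers 1≤a<b such that

(ma,mb)∈Supp P⊂[0,ma]×[0,mb] and (na,nb)∈Supp Q⊂[0,na]×[0,nb].

The gcd of its degrees is a+b. If counterexamples exist, B is attained by a reduced one [GGV1, Prop. 4.7].

**Previous results.**

- Heitmann [H] proved B≥16. Guccione, Guccione and Valqui [GGV1] proved that B=16 or B>20, and that B≠p,2p for p prime.
- The restrictions of [GGV2] and the computer enumeration of [GGHV1] leave the values 16, 21, 25, 28, 30, 32, 33 below 36. Each comes with infinitely many possible degree pairs. An attempt to remove such infinite families using intersection numbers did not succeed [GGHV2].
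- For gcd 16, the degrees are 16(2j+1) and 16(3j+1) [GGV1]. The cases j≤3 were treated by computer in [VGG].
- The larger degree is at least 108 [GGHV3], improving Moh's bound [M]. For the smaller degree these works give 42, since the pair (42,147) remained open.

We prove the following.

**Theorem A.** Let g be the gcd of the degrees of a reduced counterexample with deg P<deg Q. In particular, one may take g=B.

1. g≠3p for every prime p≡1 (mod 4).
2. g≠30. More precisely, g∈{16,21,25,28,32,33} or g≥36.
3. If g=32, the degrees are (128,224).
4. If g=21, the degrees are (21(2j+1), 21(5j+2)) for some j≥1.

**Theorem B.** If the degrees of a counterexample have gcd 16, they are 16(2j+1) and 16(3j+1) with 3∤j.

**Theorem C.** Both components of any counterexample have degree at least 56. Thus a polynomial of degree at most 55 with a Jacobian mate of any degree is a coordinate.

I do not exclude gcd 16 completely, so the inequality B≥16 itself is not raised.

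There are two new tools. The first is a genus inequality for the fibres of an approximate root of P (§3), which removes whole infinite families. The second is a 3-adic argument (§6). Approximate roots are due to Abhyankar and Moh, and major and minor discs to Moh [M].

## 2. Discs

This section restates known material in the form needed later. Fix a reduced counterexample.

Let 𝕂 be the completed field of Puiseux series in 1/x, with degree function deg. A *disc* is a set

D=D(φ,δ)={y∈𝕂 : deg(y−φ)≤−δ},

where δ∈ℚ, δ≥0, and φ is a finite sum of terms with exponents in (−δ,0]. Its *level* l is the least common denominator of these exponents. It has l Galois conjugates. For f∈ℂ[x,y] write

f(x,φ+zx^{−δ}) = x^{deg_D f} f_D(z) + terms of lower degree.

Then deg f_D is the number of roots of f in D. If ρ is the denominator of lδ, the nonzero roots of f_D fall into Galois orbits of size ρ, with constant multiplicity on each orbit.

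Suppose that

(deg_D P, deg P_D)=m(λ,γ) and (deg_D Q, deg Q_D)=n(λ,γ), with λ≥0 and γ≥1. (1)

This holds for D(0,0) with (λ,γ)=(a,b). In the variables (x,z) the Jacobian is a nonzero constant times x^{−δ}. Its highest possible term is

λx^{(m+n)λ−1}(mP_DQ_D′−nP_D′Q_D).

So exactly one of three cases holds.

- **Minor:** λ=0. Then δ>1.
- **Major:** (m+n)λ=1−δ>0, and mP_DQ_D′−nP_D′Q_D is a nonzero constant.
- **Non-terminal:** λ>0 and (m+n)λ>1−δ. Then P_D=r^m and Q_D=r^n up to scalars, with deg r=γ.

Minor and major discs are *terminal*. A non-terminal disc is *splitting* if r has at least two distinct roots.

Shrink D(0,0) around a root of PQ. On passing to a root of r of multiplicity γ′, condition (1) persists with γ′ in place of γ, and λ decreases with slope γ′. So we reach a terminal disc, and there we stop. The discs met along the way are *live*. The terminal discs are disjoint and contain all roots of PQ.

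The *corner* of a live disc is (α,γ), where α=λ+γδ. Since m and n are coprime, lα∈ℤ. Put

κ=l(γ−α).

At a splitting disc, a root of r of multiplicity γ′ gives a *child* with corner (λ+γ′δ,γ′). Its corner and level stay constant down to the next splitting or terminal disc. We call the child splitting, major or minor according to the type of that disc. A corner is *high* if γ>α and *low* if γ<α.

The same construction applies with x and y exchanged, starting from the corner (b,a). We call this the *upper side*. Unless stated otherwise, discs refer to x→∞.

**Lemma 1.** At a major disc, κ>γ, and γ(m+n)−1 divides mκ or nκ. If κ<2γ and we label so that m<n, then

nlλ=1 and n(κ−γ)=mγ−1.

In that case gcd(lα,γ)=gcd(κ,γ)=1.

*Proof.* We have κ=lλ(γ(m+n)−1). The polynomials P_D and Q_D have no common root, so after relabelling Q_D(0)≠0. Then k=nlλ is a positive integer, and κ=kγ+k(mγ−1)/n. This gives the first assertions. If κ<2γ, then k=1. Also n(γ−1)≥mγ−1>m(γ−1), so n>m. ∎

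**Lemma 2.** Let D be splitting with δ<1. Put t=(1−δ)γ/λ, and let q be the denominator of t/γ.

(a) The corner is high, t is an integer ≥2, and r has at most t distinct roots. Moreover q divides gcd(lα,γ), and δ=(tα/γ−1)/(t−1).

(b) Every child is high or low, and some child is high.

(c) r is not a q-th power. In particular q>1.

(d) The polynomial r of every splitting disc strictly containing D is a q-th power.

*Proof.* Apply [GGV1, Thm 2.6], which goes back to Joseph, to P(x,φ+y). It gives an element x^{1−δ}f(x^δy)∈ℂ[x^{±1/l},y] with

(1−δ)fr′−λf′r=r.

At a root ζ of r of multiplicity γ′ this forces f(ζ)=0 and f′(ζ)((1−δ)γ′−λ)=1. Hence no child lies on the diagonal, and deg f≥2.

The leading terms on the left must cancel, so deg f=t. The top monomial of the element is then x^{1−δ+tδ}y^t=x^{tα/γ}y^t. Since t>1 is equivalent to γ>α, this proves (a). Some root has multiplicity at least γ/t=λ/(1−δ), which gives (b).

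If r^{t/γ} were a polynomial, it would solve the homogeneous equation. Subtracting a multiple of it from f would give a solution of degree less than t, which is impossible. This proves (c).

Part (d) is [GGV1, Cor. 7.2]. That result says that the leading form of P(x,φ+y) is a (qm)-th power in every direction counterclockwise from that of D, up to any edge, provided the weighted degree stays positive along the way. ∎

By Lemmas 1 and 2, a high child contains a major disc and a low child contains none. In particular, all terminal discs on the upper side are minor. We also get the following rule.

**(R)** A high child is major or splitting. It is major if gcd(lα,γ)=1, or if its parent's polynomial r is not a proper power.

The next lemma is essentially [GGV2, Prop. 3.29]. We include the proof because we need an intermediate step.

**Lemma 3.** On either side, if D(0,δ₀) is live with δ₀>0 and has a low corner (α,γ), then α−γ does not divide γ.

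*Proof.* Shrink the disc around 0. We cannot reach a minor disc, since P(x,0) and Q(x,0) would then both be constant. So there is a first δ<α/γ at which r is not a monomial. Lemma 2(a) excludes δ<1. The theorem of Cassou-Noguès, that the Newton polygon of P has no edge of slope 1 (see [GGV2, Cor. 1.6]), excludes δ=1. Thus 1<δ<α/γ.

Let P̃ be the leading form of P along this edge. By [GGV1, Lemma 2.2], there is a form H, homogeneous for the same weights, such that W=[H,P̃]≠0 and [W,P̃]=0. Then [HP̃/W,P̃]=P̃. This gives a rational function f(z) with

f′+εfr′/r=1, where ε=(δ−1)/λ>0.

At infinity f has a simple pole. A finite pole can occur only at a root of r. If that root has multiplicity γ_i, the pole has order εγ_i. At every other root of r, f vanishes. Write γ₀=ord₀r. Counting zeros and poles gives:

If εγ_i∉ℤ for all nonzero roots, then r has at most 1+εγ₀ distinct nonzero roots. (2)

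Now suppose (α,γ)=c(s+1,s) with c,s∈ℕ, and write δ=1+h/ρ in lowest terms. Then λ=c(ρ−sh)/ρ, so ρ>sh and ε≤h/c. Nonzero roots have γ_i≤cs/ρ, hence εγ_i<1. By (2), ρ≤1+εγ₀<1+sh, a contradiction. ∎

On the upper side D(0,0) is not splitting, by Lemma 2(a). After translating x, Lemma 3 therefore applies to (b,a), and gives

b−a does not divide a. (3)

## 3. The genus inequality

**Theorem 4.** Suppose b>2a, and suppose the major discs form a single conjugacy class, with κ<2γ and max(m,n)>γ. Then

a+Σ_i (l_i(α_i−1)−1) ≤ γ(κ−γ). (4)

The sum runs over the conjugacy classes of minor discs whose corner has the form (α_i,1), and its terms are nonnegative. If κ−γ≤2, the hypothesis max(m,n)>γ follows from the others.

*Proof.* Label so that m<n, and use Lemma 1. If κ−γ=1, then n=mγ−1>γ. If κ−γ=2, then m is odd and n≥(3γ−1)/2>γ. This proves the last sentence.

**Step 1: the depth of a major disc.** Let D=D(φ,δ) be major. Since κ>γ we have l>1, so D lies in a splitting disc. Let D_* be the smallest one, with data λ_*, δ_*. We claim λ_*≥1/l.

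If D lies over a nonzero root at D_*, then lδ_*∈ℤ. So λ_*=α−γδ_* is a positive element of (1/l)ℤ.

If D lies over the root 0, the other children contain no conjugate of D, so they are low. Hence λ_*>1−δ_*>1−α/γ=κ/(lγ)>1/l. This proves the claim.

It follows that (γ+1)λ≤nλ=1/l≤λ_*=λ+γ(δ−δ_*). Therefore

λ≤δ−δ_* and λ<1/(lγ). (5)

**Step 2: an approximate root.** Scale P so that its corner coefficient is 1, and expand

R=P^{1/m}∈x^ay^bℂ[[1/x,1/y]].

Let Z∈ℂ[x,y] be the sum of the terms of R with both exponents nonnegative.

*Claim.* On every terminal disc D_i, on either side, deg_{D_i}Z=λ_i and deg Z_{D_i}=γ_i.

Consider first x→∞. Let R₊ be the polynomial part of R in y. The difference R₊−Z lies in x^{−1}ℂ[[1/x]][y], so it has negative degree on every disc. It suffices to prove the claim for R₊.

Put η_i=y−φ_i. Factor P=c(x)∏P_i, where P_i is monic of degree mγ_i and has its roots in D_i. The binomial series gives

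P_i^{1/m}=η_i^{γ_i}(1+Σ_{k≥1}u_kη_i^{−k}), with deg u_k≤−kδ_i.

This converges outside D_i. So R is a non-archimedean analytic function on the complement of the terminal discs. On the annulus just outside D_i it has an expansion

R=Σ_{k∈ℤ}c_{ik}η_i^k, with deg c_{ik}≤λ_i+kδ_i.

Equality holds for k=γ_i, and the inequality is strict for k>γ_i, because the other factors are units on a larger disc.

Let h_i be the part with k<0. The Mittag-Leffler (partial fraction) decomposition is R=R₊+Σh_i. So on D_i,

R₊=Σ_{k≥0}c_{ik}η_i^k − Σ_{j≠i}h_j.

For j≠i put δ_{ij}=−deg(φ_i−φ_j)<min(δ_i,δ_j). On D_i the function h_j has degree at most λ_j−(δ_j−δ_{ij}). Its nonconstant part has degree strictly below this bound.

The bound is negative if D_j is minor. If D_j is major, then δ_{ij}≤δ_*, and the bound is ≤0 by (5). Since λ_i≥0 and γ_i≥1, the claim follows for x→∞. The same proof works on the upper side, where all terminal discs are minor.

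**Step 3: the poles of P and Q on a fibre.** Let C be the smooth curve Z=c, for general c. The support of Z lies in [0,a]×[0,b] and contains (a,b). So the places of C at infinity come from b bounded roots y(x) and a bounded roots x(y).

By the claim, exactly γ_i of these roots lie in D_i, and this accounts for all of them. Both P and Q are bounded at the places in minor discs.

Now take the major disc D and put η=y−φ. Every monomial x^iη^k of Z(x,φ+η) has i∈(1/l)ℤ and i−kδ≤λ. Equivalently,

i−kα/γ ≤ λ(1−k/γ).

The left side lies in (1/(lγ))ℤ. By (5) it is therefore ≤0. Since gcd(lα,γ)=1, it vanishes only for (i,k)=(0,0) or (α,γ). The latter monomial occurs, by the claim. Thus

Z(x,φ+zx^{−α/γ})=c₁z^γ+c₀+terms of negative degree, with c₁≠0.

The roots of Z−c in D therefore have deg η=−α/γ and ramification index lγ. Hence the lγ roots in the major discs form a single place p_∞.

We compute the pole orders there, using nλ=1/l.

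- The monomials of P satisfy i−kδ≤mλ<1/l. Those with k=0 therefore have i≤0, and P_D(0)=0. It follows that P_D′(0)≠0 and Q_D(0)≠0. The dominant monomial of P at p_∞ is x^{1−1/l}η, so P has a pole of order κ−γ.
- The dominant monomial of Q is x^{1/l}, so Q has a pole of order γ.

The map (P,Q) has finite fibres, so every component of C carries a pole of P or Q. Hence C is irreducible. The Weierstrass semigroup at p_∞ contains the coprime numbers γ and κ−γ. Counting gaps gives

2·genus(C)−2 ≤ (γ−1)(κ−γ−1)−2 = γ(κ−γ)−κ−1. (6)

**Step 4: the canonical degree.** The form ω=dx/Z_y=−dy/Z_x has no zeros or poles on the affine curve.

Each place at infinity lies in a disc, with parameter δ′ say, on which Z has degree 0 and the leading polynomial of Z−c has simple roots. If e is the ramification index of the place, then

ord ω=e(δ′−1)−1.

- At p_∞ we have δ′=α/γ and e=lγ, so the order is −κ−1.
- In a minor disc δ′>1, so the order is a nonnegative integer.
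- A class of minor discs with corner (α_i,1) gives a place with δ′=α_i and e≥l_i.
- On the upper side δ′≥b/a>2, because λ starts at b and decreases with slope at most a. So ord ω≥e there, and these indices e add up to a.

Summing the orders and comparing with (6) proves (4). ∎

## 4. Corners, and the proof of Theorem A(1)

After translating y, we may assume the pair is *standard* [GGV1, Prop. 5.20]. This means that D(0,δ) has a high corner for small δ>0.

There is then a last splitting disc D₀=D(0,δ) with high corner (u,v), called the *primitive corner*. Here 0<δ<1. The corresponding edge of the Newton polygon of P, scaled by 1/m, ends at a lattice point (u′,v′) with 0≤v′<u′.

Let t and q₀ be the numbers of Lemma 2 for D₀, and put (f₁,f₂)=(t/v)(u,v)∈ℤ². We use three facts from [GGV1].

- **(F1)** u≥4 and v≤u(u−1). Also u+v>20 unless (u,v)=(4,12). [Prop. 6.7, Thm 7.11]
- **(F2)** 2≤f₁<u and q₀≥3. The denominator of δ=(f₁−1)/(f₂−1) is at most u. [Props. 6.4, 7.8(4)]
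- **(F3)** q₀ divides Δ=gcd(a,b). It is a proper divisor if (u,v)≠(a,b). [Thm 7.6]

**Lemma 5.** If q₀=3, then δ=1/3. Moreover, for some integer h, either (u,v)=(3h,9h−3) with (u′,v′)=(1,0), or (u,v)=(3h,9h−6) with (u′,v′)=(2,0).

*Proof.* Write t/v=k/3 with k∈{1,2}. Then

3/k=λ/(1−δ)=v′+(u′−v′)/(1−δ)>u′.

So (u′,v′) is (1,0), (2,0) or (2,1), and Lemma 3 excludes the last. This leaves (u′,δ)=(1,1/3), (2,1/3) or (1,2/3).

In the third case a high child has corner (1+2γ/3,γ), level 3 and κ=γ−3. It is not major by Lemma 1, so it splits. Its number q divides gcd(3+2γ,γ), so q=3. Then r is a cube at D₀ by Lemma 2(d), contradicting Lemma 2(c).

The first two cases give the stated corners, since 3 divides u. ∎

*Proof of Theorem A(1).* Suppose a+b=3p. Since Δ≥3, we have Δ=p or Δ=3. The first gives (a,b)=(p,2p), contrary to (3). The second gives q₀=3 and (u,v)=(a,b). By Lemma 5, p=4h−1 or p=4h−2, so p≢1 (mod 4). ∎

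The following list of corners is also obtained by computer in [GGHV1]. We give a direct proof.

**Proposition 6.** If a+b≤35, then (u,v)=(a,b), and this corner is one of

(4,12), (6,15), (5,20), (7,21), (9,21), (8,24), (9,24).

For (5,20) we have δ=1/5 and (u′,v′)=(1,0). For (8,24) we have δ=1/4 and (u′,v′)=(2,0).

*Proof.* By (3), a+b≥4Δ. Hence 3≤Δ≤8.

*Suppose (u,v)≠(a,b).* By (F2), (F3) and (3), the corner (a,b) is (6,18), (6,24) or (8,24), with q₀=3, 3, 4 respectively. We have q₀ | gcd(u,v), u≤a and v/u<b/a. By (F1) and Lemma 5, u=a, with v=15 if a=6 and v≥16 if a=8.

Thus D(0,0) splits. Its polynomial r is a q₀-th power divisible by z^v. A nonzero root gives a child with corner (6,3), (6,6), (6,9), (8,4) or (8,8). Translate that root to 0. Lemma 2(b) excludes the diagonal corners, and Lemma 3 excludes (6,3) and (8,4). The corner (6,9) would give a standard pair with u+v≤15, contrary to (F1).

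*So (u,v)=(a,b).* If Δ=3, Lemma 5 and (F1) give (6,15), (9,21) or (9,24). If Δ≥4, then (F1) and (3) leave (4,12), (7,21), (12,20) and the corners in the following table. The table lists every δ allowed by (F2), together with the lattice point (u′,v′) with 0≤v′<u′ on the line of the edge.

| (a,b) | δ | (u′,v′) | Outcome |
|---|---|---|---|
| (5,20) | 1/5 | (1,0) | remains |
| (6,18), (6,24) | 1/5 | none | impossible |
| (7,28) | 1/5 | none | impossible |
| (7,28) | 1/7 | (3,0) | child (25/7,4) |
| (8,20) | 1/4 | (3,0) | child (17/4,5) |
| (8,24) | 1/5, 2/7 | none | impossible |
| (8,24) | 1/4 | (2,0) | remains |
| (10,25) | 1/3 | (2,1) | impossible by Lemma 3 |
| (10,25) | 1/4 | (4,1) | child (21/4,6) |

In the three rows showing a child, t=ρ+1. So r has exactly one orbit of nonzero roots, which gives that child. The child is major by (R); in the last row this is because r has a simple root at 0. Each time κ=3<γ, contradicting Lemma 1.

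It remains to exclude (12,20), where q₀=4. Apply the proof of Lemma 3 to the upper corner (20,12). By [GGV1, Cor. 7.2], the polynomial on that edge is r=r₁⁴ with r₁ cubic. As 1<δ<5/3, there are two cases.

- If δ=3/2, then r₁=z(z²−c). The root 0 gives the corner (8,4), contrary to Lemma 3.
- If δ=4/3, then r₁=z³−c and ε=1/12, contrary to (2). ∎

## 5. Proof of Theorem A(2)–(4)

By Proposition 6, the values g=30, 21, 32 correspond to the corners (9,21), (6,15), (8,24). All three satisfy b>2a. Label so that m<n.

### The corner (9,21)

Here δ=1/3 and λ=2. The roots of r are nonzero and form orbits of size 3, whose multiplicities add up to 7. A child has corner (2+γ/3,γ), level 3 and κ=2γ−6.

Every high child is major by (R). Indeed, either r is not a proper power, or γ=7 and gcd(13,7)=1. The inequality κ>γ forces γ=7 and κ=8.

So there is one class of major discs, and (4) gives 9≤7. This contradiction, with Proposition 6, proves A(2).

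### The corner (6,15)

Now δ=1/3, λ=1, and the multiplicities add up to 5. A child has corner (1+γ/3,γ) and κ=2γ−3. As before every high child is major, so γ is 4 or 5.

If γ=4, the other orbit is low, and (4) gives 6≤4. Hence γ=5 and κ=7. Lemma 1 gives 2n=5m−1, that is, (m,n)=(2j+1,5j+2). This proves A(4).

### The corner (8,24)

Here δ=1/4, λ=2 and t=9. So r has at most two orbits of roots, with multiplicities adding up to 6. A high child has corner (2+γ/4,γ), level 4 and κ=3γ−8, with 3≤γ≤6.

**γ=3.** The child is major by (R), but κ=1<γ. This is impossible.

**γ=4.** Since κ=γ, the child (3,4) splits. The parent's multiplicities are 4 and 2, so q=2 by Lemma 2(c),(d). Thus the child's number t is 2 modulo 4.

The denominator t−1 of 4δ=(3t−4)/(t−1) is at most γ=4. Hence t=2, δ=1/2 and λ=1. The only possible high child is (5/2,3), of level 4. It is major by (R) and has κ=2<3, which is impossible.

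**γ=5.** The child is major with κ=7. The other orbit gives a class of minor discs with corner (9/4,1) and level 4. So (4) gives 8+4≤10, which is false.

**γ=6.** The corner is (7/2,6) and κ=10. Since κ<2γ and gcd(κ,γ)=2, Lemma 1 shows that this child splits. By Lemma 2, t=3μ with μ odd, and

4δ=(7μ−4)/(3μ−1).

The gcd of numerator and denominator divides 5, and the reduced denominator is at most 6. Hence μ=1 or μ=7.

Suppose μ=1. Then δ=3/8, λ=5/4 and r=z^{6−2i}(z²−c)^i with 1≤i≤3. Lemma 2(b) excludes i=2. In the other two cases there is one class of major discs.

- For i=1 the corner is (11/4,4), with l=4 and κ=5. Then (4) gives 8≤4.
- For i=3 the corner is (19/8,3), with l=8 and κ=5. Then (4) gives 8≤6.

So μ=7. Then δ=9/16, λ=1/8 and r=z²(z⁴−c). The children are (5/4,2), with l=4 and κ=3, and (11/16,1), with l=16 and κ=5. Both are major by (R).

By Lemma 1, the first gives n=2m−1. The second shows that 3m−2 divides 5m or 5(2m−1). In either case 3m−2 divides 10. Hence (m,n)=(4,7), and the degrees are (128,224). This proves A(3). ∎

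## 6. Proof of Theorem B

A counterexample with gcd 16 is minimal. By [GGV1, Prop. 4.7 and Thm 8.12], its degrees are 16(3j+1) and 16(2j+1) for some j≥1, and it yields polynomials

P=x³y+x²p₂(y)+xp₁(y)+p₀(y), Q=x²y+xq₁(y)+q₀(y)

with

[P,Q]=x⁴y+μ₃x³+μ₂x²+μ₁x+μ₀, μ₀≠0.

Put d=j+1. These polynomials satisfy q₁(0)=μ₃, deg p₂≤d, deg q₁≤d, deg p₁≤2d−1 and deg q₀=2d−1.

### The differential equation

We rederive the Abel equation of [VGG], together with the initial conditions we need. Put

θ=y·d/dy, s=q₁/2, ν=μ₃/2, w=xy+s.

Write yQ=w²+A and y²P=w³+Uw²−Gw+V, with A,U,G,V∈ℂ[y]. Put E=A−θA. Comparing powers of w in y³[P,Q] gives

2(U−θU)=μ₃−4s,

2θG−3G−3E=6s²−3μ₃s+μ₂y,

2UE+2θV−4V=4s³−3μ₃s²+2μ₂ys−μ₁y²,

GE=s⁴−μ₃s³+μ₂ys²−μ₁y²s+μ₀y³.

Subscripts on s, U, E and G will denote coefficients. We have s₀=ν, E₀=−ν² and E₁=0.

- The first equation gives s₁=0, U₀=−ν and U₂=2s₂.
- The second gives G₀=ν², G₁=−μ₂ and G₂=3E₂+6νs₂.
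- The y² coefficient of the third gives 3μ₁=2νG₂.

Eliminate E from the second and fourth equations. The y³ coefficient of the result gives 3μ₀=G₁G₂. We obtain

θ(G²)=3(G+s²)(G+s²−2νs)−G₁y(G+3s²)−2νG₂y²s+G₁G₂y³, (7)

with s=ν+O(y²), G₀=ν² and G₁≠0.

We have deg s≤d and deg G≤2d. The top coefficient of (7) is 4d·G_{2d}²=3(G_{2d}+s_d²)². So G_{2d}=0 if and only if s_d=0. If both vanished, then E_{2d}=0, contradicting deg q₀=2d−1. Thus deg s=d and deg G=2d.

### The 3-adic obstruction

Suppose 3 divides j, so that d≡1 (mod 3). The conditions on (s,G) are defined over ℚ, so we may assume the coefficients are algebraic. Fix a 3-adic absolute value on the algebraic numbers. Choose π with π⁴=3, and put S=πs and β=−2νG₂/π. Then (7) becomes

θ(G²)=S⁴−G₁yG+βy²S+G₁G₂y³+πΩ, (8)

where Ω=2πGS²−2νS³+π³G²−2π²νGS−πG₁yS².

For ϱ>0 let |Σf_ky^k|_ϱ=max|f_k|ϱ^k, and define

L(ϱ)=max( |G₁|ϱ/|G|_ϱ , |β|ϱ²|S|_ϱ/|G|_ϱ² ).

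This function is continuous and piecewise monomial, and it tends to 0 as ϱ→∞.

Let ϱ lie in the value group, with L(ϱ)≤1. Equation (7) is preserved by rescaling y and by (s,G)↦(cs,c²G). So we may normalise to ϱ=1 and |G|₁=1. Then ν, G₁ and G₂ are integral. Also |S|₁≤1, since otherwise S⁴ would strictly dominate all other terms of (8). Let Ḡ and S̄ be the reductions in characteristic 3.

Suppose that L(ϱ)<1 and deg Ḡ≡2 (mod 3). Then (8) reduces to

2Ḡ·θḠ=S̄⁴≠0.

A nonzero root of Ḡ of multiplicity k prime to 3 would be a zero of odd order 2k−1 of the left side. So there is no such root. Consequently

ord₀Ḡ≡2 (mod 3), ord₀Ḡ=2·ord₀S̄, |S|_ϱ²=|G|_ϱ. (9)

The order at 0 of a reduction at one radius equals its degree at slightly smaller radii, down to and including the next break of the Newton polygon. For large ϱ we have deg Ḡ=2d≡2 (mod 3). So (9) propagates downward as long as L<1.

But (9) fails for small ϱ, where ord₀Ḡ=ord₀G≤1. Hence there is a largest ϱ₀ with L(ϱ₀)=1, and it lies in the value group.

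Normalise at ϱ₀. Applying (9) just above ϱ₀ gives

|S|₁=1, deg S̄=e, deg Ḡ=2e, with e≡1 (mod 3).

Since S=πν+O(y²), the reduction S̄ is divisible by y², so e≥4. Since L(ϱ₀)=1, we have max(|G₁|,|β|)=1.

Let f^{[i]} denote the part of f whose exponents are congruent to i modulo 3. In characteristic 3 we have (θf)^{[0]}=0, and S̄³ is a polynomial in y³. So (8) gives

0=S̄³S̄^{[0]}−Ḡ₁yḠ^{[2]}+β̄y²S̄^{[1]}+Ḡ₁Ḡ₂y³.

If nonzero, the first term has degree at least 3e. The other three, if nonzero, have degrees exactly 2e+1, e+2 and 3. These degrees are distinct, so all four terms vanish.

Since Ḡ^{[2]} and S̄^{[1]} are nonzero, Ḡ₁=β̄=0. This contradicts max(|G₁|,|β|)=1. ∎

## 7. Proof of Theorem C

Take a counterexample in which deg P is least among all components of all counterexamples.

By [vdE, Cor. 10.2.21], an automorphism puts the support of P in a rectangle [0,i]×[0,k] whose corner (i,k) belongs to the support, with i,k≥1. This does not increase the degree. Indeed, substituting nonconstant polynomials X,Y into such a polynomial gives degree i·deg X+k·deg Y≥i+k.

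Subtract a polynomial in P from Q to make deg Q minimal. Then deg P<deg Q, and deg P does not divide deg Q. The Newton polygons are similar [vdE, Thm 10.2.1], and i≠k [GGV1, Thm 2.6(4)]. So, after exchanging x and y if necessary, the pair is reduced with 2≤m<n.

Suppose deg P=mg<56. By Theorem A(2), g is 16, 21 or 25.

- If g=21, then m≥3 by A(4), so deg P≥63.
- If g=16, then the degrees are (48,64), by Theorem B.
- If g=25, then m=2 and n≥3 is odd.

In the last case the corner is (5,20). A high child has corner (1+γ/5,γ) with γ∈{2,3,4}. It is major by (R), with κ=4γ−5. By Lemma 1, γ(n+2)−1 divides 2κ or nκ. Hence it divides 2κ or (2γ−1)κ. The three possibilities are:

- 2n+3 divides 6 or 9;
- 3n+5 divides 14 or 35;
- 4n+7 divides 22 or 77.

The only odd solution with n≥3 is n=3, so the degrees are (50,75).

Both (48,64) and (50,75) are excluded by the known bound on the larger degree ([M], [GGHV3, Thm 2.1]). Hence deg P≥56. ∎
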